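\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{\bf Sharp winding and return laws for two revolving random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bosi, Hu and Peres proved a law of large numbers for the winding number of a transient random walk on an oriented square lattice. We prove a local limit theorem that holds throughout the large deviation regime, with an explicit rate function, and an almost sure invariance principle. For the recurrent variant of the walk, we find the limit law of the winding number and the exact asymptotics of the return time.
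\end{abstract}

\section{Introduction}

The winding angle of a planar process usually lives on a logarithmic time scale. For Brownian motion it is asymptotically Cauchy, by a theorem of Spitzer \cite{Spitzer}. For lattice walks, which cannot make very small turns, B\'elisle \cite{Belisle} obtained a hyperbolic secant law instead. In both cases the process turns in either direction, and most of the turns cancel.

On an oriented lattice a walk can be forced to turn in one direction only. Two basic examples are the lattice $\GG_1$ of Campanino and Petritis \cite{CP}, which is transient, and its variant $\GG_2$ from \cite{MPetW,MPW}, which is recurrent. Bosi, Hu and Peres \cite{BHP} found the first-order growth of the winding number on $\GG_1$. For $\GG_2$ they found the winding law of a continuous analogue, and the tail of the return time up to a factor $(\log n)^{o(1)}$.

In this paper we determine the fluctuations and all large deviations of the winding number on $\GG_1$. We also obtain the winding law of the walk on $\GG_2$ itself and the exact asymptotics of its return time.

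\subsection{Models and results}

Both graphs have vertex set $\mathbb Z^2$. In $\GG_1$, each vertex $(x,y)$ has edges to $(x,y\pm1)$ and one horizontal edge, which leads to $(x+1,y)$ if $y\ge0$ and to $(x-1,y)$ if $y<0$. The graph $\GG_2$ has the same edges out of vertices with $y\ne0$. On the $x$-axis it allows only vertical steps, as in \cite[Appendix A]{BHP}: there is an edge from $(x,0)$ to $(x,1)$ if $x\le0$, and to $(x,-1)$ if $x\ge0$. The simple random walk follows a uniformly chosen outgoing edge. We write $\PP_x$ for its law started from $(x,0)$, and $\PP=\PP_0$.

Let $t_0=0$, let $t_1<t_2<\cdots$ be the times at which the walk arrives on the $x$-axis by a vertical step, and let $Z_i$ be its abscissa at time $t_i$. Call a pair $(x,y)$ a \emph{crossing} if $xy<0$ or $x=0<y$. On either graph put
\[
K(n):=\#\{i\ge1;\ t_i\le n,\ (Z_{i-1},Z_i)\text{ is a crossing}\},\qquad \NN(n):=K(n)/2 .
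\]
On $\GG_1$ this is exactly the winding number of \cite{BHP}, whose first theorem states that $\NN_{\GG_1}(n)/\log n\to1/(2\pi)$ almost surely.

For $a>0$ define
\[
I(a):=\frac14-\frac{\arctan(\pi a)}{\pi}+\frac a2\log\frac{2\pi^2a^2}{1+\pi^2a^2},
\]
and let $I(0):=1/4$. This function is strictly convex and vanishes at $1/\pi$, where $I''=\pi/2$. Also $I(a)/a\to\frac12\log2$ as $a\to\infty$. Our main result is the following.

\begin{theorem}\label{local}
There is a continuous function $\mathcal C:(0,\infty)\to(0,\infty)$, with $\mathcal C(1/\pi)=1/2$, such that
\[
\PP\big(2\NN_{\GG_1}(n)=k\big)=\big(\mathcal C(a)+o(1)\big)\,\frac{n^{-I(a)}}{\sqrt{\log n}},\qquad a=\frac{k}{\log n},
\]
as $n\to\infty$, uniformly over integers $k$ for which $a$ stays in a compact subset of $(0,\infty)$.
\end{theorem}

Near $a=1/\pi$ this is a local central limit theorem. When $a\to0$ or $a\to\infty$ we do not obtain the prefactor, but we do find the exponential order.

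\begin{corollary}\label{LDP}
\begin{enumerate}[(i)]
\item $2\NN_{\GG_1}(n)/\log n$ satisfies the large deviation principle on $[0,\infty)$ with speed $\log n$ and good rate function $I$.
\item If $0\le k=o(\log n)$, then $\PP(2\NN_{\GG_1}(n)\le k)=n^{-1/4+o(1)}$.
\item If $k/\log n\to\infty$ and $k=o(n)$, then $\PP(2\NN_{\GG_1}(n)\ge k)=2^{-k/2+o(k)}$.
\end{enumerate}
\end{corollary}

The almost sure behavior is described by our next result.

\begin{theorem}\label{strong}
Let $\ell_n:=\frac1{2\pi}\log n$. On an enlarged probability space there is a standard Brownian motion $B$ such that for every $\eps>0$,
\[
\NN_{\GG_1}(n)=\ell_n+B(\ell_n)+\OO\big(\ell_n^{1/4+\eps}\big)\quad\text{a.s.}
\]
In particular, $(\NN_{\GG_1}(n)-\ell_n)/\sqrt{\ell_n}$ is asymptotically standard normal, and
\[
\limsup_{n\to\infty}\ \pm\,\frac{\NN_{\GG_1}(n)-\ell_n}{\sqrt{\log n\,\log\log\log n}}=\frac1{\sqrt\pi}\quad\text{a.s.}
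\]
\end{theorem}

The closest earlier results, apart from \cite{BHP}, concern self-similar processes. For a Brownian particle in a shear flow, Bray and Majumdar \cite{BM} computed by physical methods the decay exponent of $\EE[w^{K}]$ for $w\le1$, where $K$ counts crossings of a line, and deduced the mean and variance of $K$. The form of $I$ is to be expected from their work. Kyprianou and Vakeroudis \cite{KV} proved a law of large numbers for the upcrossings of a stable process. Describing successive half turns by products of i.i.d.\ variables goes back to McKean \cite{McKean}; see also \cite{DGL,PS}.

On the lattice, the upper tail does not follow from the scaling limit. The cheapest way to wind many times might be to stay near the origin, and the cost would then depend on the microscopic structure of the graph. The key step in the proof of Theorem \ref{local} is an operator inequality which rules this out (Proposition \ref{notrap}).

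\vspace{.1in}

We now turn to $\GG_2$. In \cite{BHP} the following law is proved for the big windings of a continuous process. We show that it holds for the lattice walk, which gives the counterpart of B\'elisle's theorem.

\begin{theorem}\label{windG2}
With $B$ a standard Brownian motion,
\[
\frac{2\pi^2\NN_{\GG_2}(n)}{\log^2n}\overset{d}{\implies}\inf\{t\ge0;\ |B_t|=1\}.
\]
\end{theorem}

Finally, let $\tau_0^+$ be the first return time to the origin on $\GG_2$. It is shown in \cite{BHP} that $\PP(\tau_0^+>n)=(\log n)^{-1+o(1)}$.

\begin{theorem}\label{return}
Let $A:=\pi(1+\sqrt5)/2$. The walk on $\GG_2$ is at the origin at time $2n$ with probability $(1+o(1))/(An)$, and
\[
\PP(\tau_0^+=2n)\sim\frac{A}{n\log^2n},\qquad \PP(\tau_0^+>n)\sim\frac{A}{\log n}.
\]
\end{theorem}

For the simple random walk on $\mathbb Z^2$ the same formulas hold with $A=\pi$, by Dvoretzky and Erd\H os \cite{DE} and Jain and Pruitt \cite{JP}. Our proof identifies the returns with the intersections of two independent renewal processes, in the spirit of Kemperman's recurrence criterion for oscillating walks \cite{Kemperman}. Alexander and Berger \cite{AB} give local asymptotics for the position of the first such intersection. Here we need the elapsed time, which is a different quantity.

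\subsection{Organization of the paper}

Section \ref{sec:G1} treats $\GG_1$. We introduce the chain of half turns in Section \ref{sec:axis} and bound its weighted Green functions in Section \ref{sec:green}. Sections \ref{sec:position} and \ref{sec:duration} study the positions and durations of half turns. Theorem \ref{local} is proved in Section \ref{sec:proof}, and Corollary \ref{LDP} and Theorem \ref{strong} in Section \ref{sec:further}. Section \ref{sec:G2} treats $\GG_2$: we prove Theorem \ref{return} and then use it for Theorem \ref{windG2}. Three analytic lemmas are proved in the appendices.

Throughout, $\br x:=\max(|x|,1)$, and $c,C$ are positive constants that may change from line to line.

\section{Random walk on $\GG_1$}\label{sec:G1}

\subsection{The chain of half turns}\label{sec:axis}

Let $\xi$ be the number of horizontal steps, and $\vartheta$ the total number of steps, that the walk needs to go from height $1$ to height $0$. Their joint generating function $F$ satisfies $F=\frac z3(1+sF+F^2)$. Therefore
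\begin{equation}\label{phi}
\EE[s^\xi z^\vartheta]=\varphi(s+3-3/z),\qquad \varphi(s):=\frac{3-s-\sqrt{(1-s)(5-s)}}2 .
\end{equation}
The function $\varphi$ is analytic with $|\varphi|<1$ on $\mathbb C\setminus[1,5]$, and $\varphi(s)=1-\sqrt{1-s}+\OO(|1-s|)$ near $1$. Expanding at this singularity, and differentiating \eqref{phi} in $z$, we get
\[
\varphi_j:=\PP(\xi=j)=\frac{1+\OO(1/j)}{2\sqrt\pi\,j^{3/2}},\qquad \EE[\vartheta;\xi=j]=3(j+1)\varphi_{j+1}.
\]

The pairs $(\zeta_i,d_i):=(Z_i-Z_{i-1},t_i-t_{i-1})$ are i.i.d.\ copies of $(g\pm\xi,\,g+1+\vartheta)$. Here the sign is fair, $\PP(g=j)=2\cdot3^{-j-1}$ for $j\ge0$, and $g$, the sign and $(\xi,\vartheta)$ are independent. Hence $p(j):=\PP(\zeta_1=j)$ is positive for all $j\in\mathbb Z$, and
\begin{equation}\label{step}
p(j)=\frac{1+\OO(1/|j|)}{4\sqrt\pi\,|j|^{3/2}},\qquad \EE[d_1;\zeta_1=j]\le C\br j^{-1/2}.
\end{equation}

Let $T_k$ be the time $t_i$ at which the $k$-th crossing is completed and $H_k$ the abscissa at that time, with $T_0=0$ and $H_0=Z_0$. We will see below that all $T_k$ are finite. We have $\{K(n)\ge k\}=\{T_k\le n\}$ and
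\begin{equation}\label{speed}
|H_{k-1}|+|H_k|\le T_k-T_{k-1}.
\end{equation}

For $w\ge0$ define a kernel on $\mathbb Z$ by $P_w(x,y):=w\,p(y-x)$ if $(x,y)$ is a crossing, and $P_w(x,y):=p(y-x)$ otherwise. Write $P_w=P_0+wJ$ and $G_w:=\sum_{i\ge0}P_w^i$. The Markov chain $(H_k)$ has kernel $Q:=G_0J$. Sorting paths by their number of crossings gives
\begin{equation}\label{expand}
G_w=\sum_{k\ge0}w^kQ^kG_0 .
\end{equation}

We test these kernels on the functions $e_s(x):=\br x^{-s}$. Put
\[
\lambda(s):=\cos\pi s+\sin\pi s=\sqrt2\sin\big(\pi(s+\tfrac14)\big),\qquad b(s):=\frac{\Gamma(1-s)\Gamma(s+\frac12)}{2\pi}.
\]
On $[-\frac14,\frac14]$ the function $\lambda$ increases from $0$ to $\sqrt2$, and $\lambda(0)=1$.

\begin{lemma}\label{power}
Write $\sigma=\Re s$. Uniformly for $s$ in compact subsets of $\{-\frac12<\sigma\le\frac14\}$,
\[
(1-P_0)e_s=\lambda(s)b(s)\,e_{s+1/2}+\OO(e_{\sigma+1}),\qquad Je_s=b(s)\,e_{s+1/2}+\OO(e_{\sigma+1}).
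\]
\end{lemma}

The proof is a Riemann sum estimate, given in Appendix \ref{app:power}. Up to normalization, the two coefficients are the entries of the Lamperti--Kiu exponent of the symmetric $\frac12$-stable process \cite{CPR,KV}.

\subsection{Weighted Green functions}\label{sec:green}

Lemma \ref{power} gives no information near the origin. That is supplied by the next proposition.

\begin{proposition}\label{notrap}
If $0\le w<\sqrt2$, then $G_w(x,y)<\infty$ for all $x,y\in\mathbb Z$.
\end{proposition}

Let $\Phi_w(x,y):=\varphi_{y-x}\,w^{\one\{x\le0<y\}}$, where $\varphi_j=0$ for $j<0$. The following inequality is proved in Appendix \ref{app:contraction}.

\begin{lemma}\label{contraction}
For $1\le w\le\sqrt2$, the matrix $\Phi_w$ is a contraction on $\ell^2(\mathbb Z)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{notrap}]
By monotonicity we may take $w\ge1$. Give weight $w$ to each step of the planar walk between columns $0$ and $1$. Every crossing of $Z$ contains such a step. So $G_w(x,y)$ is at most the expected weighted number of visits to $(y,0)$ from $(x,0)$.

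From row $0$ the walk moves right by a copy of $\xi$ before it first steps to row $-1$. It then moves left by an independent copy before it steps back to row $0$. The weighted kernel of this cycle is $M_w:=\Phi_w\Phi_w^{\mathsf T}$. With probability $1/9$, a visit to $(y,0)$ is followed by a step down and a step up, which ends a cycle at $y$ with no added weight. Thus $G_w(x,y)\le9\sum_iM_w^i(x,y)$.

Write $w=\alpha+(1-\alpha)\sqrt2$ with $\alpha\in(0,1]$. Since $\Phi_w$ is affine in $w$, convexity of the squared norm and Lemma \ref{contraction} give $0\le M_w\le\alpha M_1+(1-\alpha)$ as quadratic forms. For $0<r<1$ it follows that $1-rM_w\ge\alpha(1-rM_1)$, and hence
\[
(1-rM_w)^{-1}(x,x)\le\frac1\alpha(1-rM_1)^{-1}(x,x)\le\frac1{2\pi\alpha}\int_{-\pi}^\pi\frac{dt}{1-|\varphi(e^{it})|^2}.
\]
The integral is finite because $1-|\varphi(e^{it})|^2\ge c|t|^{1/2}$. The same bound holds off the diagonal by Cauchy--Schwarz. Let $r\uparrow1$.
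\end{proof}

\begin{lemma}\label{green}
If $|\sigma|<\frac14$ and $0\le w<\lambda(\sigma)$, then $G_we_{\sigma+1/2}\le Ce_\sigma$ and $\sup_nP_w^ne_\sigma\le Ce_\sigma$.
\end{lemma}

\begin{proof}
By Lemma \ref{power} there is a finite set $F$ with
\begin{equation}\label{lyap}
(1-P_w)e_\sigma\ge c\,e_{\sigma+1/2}-C\one_F .
\end{equation}
By Proposition \ref{notrap} we can choose $C'$ so that $G_w\one_F\le C'e_\sigma$ on $F$. Off $F$ we have $P_we_\sigma\le e_\sigma$, so induction on $n$ gives $\sum_{i<n}P_w^i\one_F\le C'e_\sigma$ everywhere. Now apply $\sum_{i<n}P_w^i$ to \eqref{lyap}:
\[
P_w^ne_\sigma+c\sum_{i<n}P_w^ie_{\sigma+1/2}\le(1+CC')e_\sigma.\qedhere
\]
\end{proof}

For $|\sigma|<\frac14$ it follows that $P_0^ne_\sigma\to0$ pointwise. Indeed, $P_0^n(x,y)\to0$ for each $y$, and $P_0^ne_{\sigma'}(x)$ is bounded in $n$ for $-\frac14<\sigma'<\sigma$. The case $\sigma=0$ shows that all $T_k$ are finite.

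From now on $\beta\in(0,\frac14)$ is a parameter, on which constants may depend. Given $\beta$, fix $\sigma_*\in(\beta,\frac14)$ and $w_*\in(\lambda(\beta),\lambda(\sigma_*))$.

\begin{lemma}\label{mellin}
For $|\Re s|\le\beta$ and $k\ge0$,
\begin{equation}\label{duhamel}
\lambda(s)^kQ^ke_s=e_s+\sum_{j<k}\lambda(s)^jr_{s,j},\qquad |r_{s,j}|\le Cw_*^{-j}e_{\sigma_*}.
\end{equation}
The bound is uniform for bounded $s$, and $r_{s,j}(x)$ is continuous in $s$. For real $\theta$ with $|\theta|\le\beta$ we have
\begin{equation}\label{moment}
Q^ke_\theta\le C\lambda(\theta)^{-k}e_\theta ,
\end{equation}
and the limit $h(\theta):=\lim_k\lambda(\theta)^kQ^ke_\theta(0)$ exists and is positive, with $h(0)=1$.
\end{lemma}

\begin{proof}
Let $r_s:=\lambda(s)Je_s-(1-P_0)e_s$. Lemma \ref{power} gives $|r_s|\le Ce_{3/4}\le Ce_{\sigma_*+1/2}$. We apply $G_0$. All sums converge absolutely by Lemma \ref{green}, and $G_0(1-P_0)e_s=e_s$ because $P_0^ne_s\to0$. Thus $\lambda(s)Qe_s=e_s+G_0r_s$.

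Iterating gives \eqref{duhamel} with $r_{s,j}:=Q^jG_0r_s$. The bound on $r_{s,j}$ comes from \eqref{expand} and Lemma \ref{green} with $(\sigma,w)=(\sigma_*,w_*)$. Continuity follows by dominated convergence.

For real $\theta$ we have $0<\lambda(\theta)<w_*$, so the series in \eqref{duhamel} converges. This gives \eqref{moment} and the existence of $h$. For a large fixed $y>0$, we have $\lambda(\theta)^kQ^ke_\theta(y)\ge e_\theta(y)-Ce_{\sigma_*}(y)>0$ for all $k$. Since $Q(0,y)\ge p(y)>0$, we get $h(\theta)>0$. Finally $h(0)=1$ because $Q$ is stochastic.
\end{proof}

\subsection{A local limit theorem for the positions}\label{sec:position}

Let $\Psi(y):=\min(y,1/y)^\beta$, and put
\[
\mu(\theta):=(\log\lambda)'(\theta)=\pi\cot\big(\pi(\theta+\tfrac14)\big),\qquad v(\theta):=-\mu'(\theta)=\frac{2\pi^2}{\lambda(\theta)^2}.
\]

\begin{lemma}\label{llt}
\begin{enumerate}[(i)]
\item Uniformly in $k\ge0$, $t>0$ and $\theta$ in compact subsets of $(-\beta,\beta)$,
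\[
\EE\,\Psi(\br{H_k}/t)\le C\lambda(\theta)^{-k}t^\theta(k+1)^{-1/2}.
\]
\item Let $\theta_n\to\theta\in(-\beta,\beta)$, and let $k=k_n$ satisfy $\log n=k\mu(\theta_n)+\OO(1)$. Let $0\le f_n(x)\le C\Psi(\br x/n)$. Suppose that, for all $y>0$ outside a countable set, $f_n(x_n)\to f(y)$ whenever $|x_n|/n\to y$. Then
\[
\EE f_n(H_k)=\frac{\lambda(\theta_n)^{-k}n^{\theta_n}}{\sqrt{2\pi v(\theta)k}}\Big(h(\theta)\int_0^\infty f(y)y^{\theta-1}dy+o(1)\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the measure $m_{k,\theta}(du):=\lambda(\theta)^k\,\EE[\br{H_k}^{-\theta};\log\br{H_k}\in du]$. Put $s=\theta+it$ and $\gamma=\lambda(\theta)/\lambda(s)$. By \eqref{duhamel},
\[
\widehat m_{k,\theta}(t):=\int e^{-itu}m_{k,\theta}(du)=\gamma^k\Big(1+\sum_{j<k}\lambda(s)^jr_{s,j}(0)\Big).
\]
Since $|\lambda(s)|^2=\lambda(\theta)^2+2\sinh^2\pi t$, we have $|\gamma|\le e^{-ct^2}$ on any bounded interval of $t$. On such an interval, after decreasing $c$,
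\[
|\widehat m_{k,\theta}(t)|\le|\gamma|^k+C\sum_{j<k}|\gamma|^{k-j}\big(\lambda(\theta)/w_*\big)^j\le Ce^{-ckt^2}.
\]
In the setting of (ii), Taylor expansion of $\log\lambda$ gives, for each fixed $u$,
\[
e^{iu\log n/\sqrt k}\;\widehat m_{k,\theta_n}(u/\sqrt k)\to h(\theta)e^{-v(\theta)u^2/2}.
\]

Now apply Fourier inversion to integrable test functions whose transforms have compact support. With a Fej\'er kernel we get
\begin{equation}\label{conc}
\sup_{L\in\mathbb R}m_{k,\theta}([L,L+1])\le C(k+1)^{-1/2}.
\end{equation}
By dominated convergence, $\sqrt k\,m_{k,\theta_n}(\log n+du)$ converges to $h(\theta)(2\pi v(\theta))^{-1/2}du$ against every such test function. It therefore converges vaguely, as in the usual proof of the local limit theorem \cite[Chapter 10]{Breiman}.

For any $g\ge0$,
\[
\EE\,g(\br{H_k}/t)=\lambda(\theta)^{-k}t^\theta\int e^{\theta u}g(e^u)\,m_{k,\theta}(\log t+du).
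\]
As $e^{\theta u}\Psi(e^u)\le e^{-(\beta-|\theta|)|u|}$, part (i) follows from \eqref{conc}. For (ii), bound $f_n(x)$ between the minimum and the maximum of $f_n(\pm x)$. Use vague convergence on bounded intervals of $u$ and \eqref{conc} outside them.
\end{proof}

\subsection{Durations of half turns}\label{sec:duration}

\begin{lemma}\label{time}
For all $x\in\mathbb Z$ and $t>0$,
\[
\PP_x(T_1>t)\le C(\br x/t)^\beta,\qquad \EE_x\big[\br{H_1}^{-\beta};T_1>t\big]\le Ct^{-\beta}\,\Psi(\br x/t).
\]
\end{lemma}

\begin{proof}
If $t\le\br x$, the first bound is trivial and the second is \eqref{moment}. So let $t>\br x$. We must show that $\EE_x[\br{H_1}^{-\gamma};T_1>t]\le Ct^{-\gamma-\beta}\br x^\beta$ for $\gamma\in\{0,\beta\}$.

Let $\nu$ be the index of the first crossing of $Z$, and let $\rho$ be the first index with $|Z_\rho|>t$. By \eqref{moment} and the Markov property, on $\{i\le\nu\}$ the conditional expectation of $\br{H_1}^{-\gamma}$ given the walk up to time $t_i$ is at most $C\br{Z_i}^{-\gamma}$.

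Lemma \ref{power} gives $|(P_1-1)e_{-\beta}|\le Ce_{1/2-\beta}$. By Dynkin's formula, Fatou's lemma and Lemma \ref{green},
\[
t^\beta\,\PP_x(\rho\le\nu)\le\EE_x\br{Z_{\rho\wedge\nu}}^\beta\le\br x^\beta+CG_0e_{1/2-\beta}(x)\le C\br x^\beta .
\]
Hence the event $\{\rho\le\nu\}$ contributes at most $Ct^{-\gamma-\beta}\br x^\beta$.

On $\{\rho>\nu\}$ we use $\one\{T_1>t\}\le t^{-1}\sum_{i\le\nu}d_i$. By \eqref{step}, this event contributes at most
\[
\frac Ct\sum_{|y|\le t}G_0(x,y)\sum_{|z|\le t}\br{z-y}^{-1/2}\br z^{-\gamma}.
\]
The inner sum is at most $2\sum_{|j|\le2t}\br j^{-1/2-\gamma}\le Ct^{1/2-\gamma}$. Also $\sum_{|y|\le t}G_0(x,y)\le t^{1/2-\beta}G_0e_{1/2-\beta}(x)\le Ct^{1/2-\beta}\br x^\beta$. This gives the same bound.
\end{proof}

Next we pass to the scaling limit. By \eqref{phi}, as $|x|\to\infty$ we have
\[
1-\EE\, e^{i(q\zeta_1+q'd_1)/|x|}=\frac{\sqrt{-i(3q'+q)}+\sqrt{-i(3q'-q)}+o(1)}{2\sqrt{|x|}}
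\]
for real $q,q'$. So under $\PP_x$ the process $(Z_i-x,t_i)/|x|$, with $i=\lfloor u\sqrt{|x|}\rfloor$, converges in the Skorokhod topology to $(S^+-S^-,\,3S^++3S^-)$. Here $S^\pm$ are i.i.d.\ $\frac12$-stable subordinators.

A symmetric $\frac12$-stable process started from $\pm1$ changes sign almost surely, and neither the process nor its left limits hit $0$. The time and position of the first sign change are thus almost surely continuous functionals. Consequently
\[
(|H_1|,T_1)/|x|\overset{d}{\implies}(\eta,\Delta),\qquad 0<\eta\le\Delta<\infty ,
\]
with the same limit for both signs of $x$. Let $(\eta_i,\Delta_i)$ be i.i.d.\ copies of this pair and put $\TT_j:=\sum_{i=1}^j\eta_1\cdots\eta_{i-1}\Delta_i$. By the Markov property, for each fixed $j\ge1$,
\begin{equation}\label{scaling}
(T_j,T_{j+1})/|x|\overset{d}{\implies}(\TT_j,\TT_{j+1})\qquad\text{under $\PP_x$, as }|x|\to\infty .
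\end{equation}

\begin{lemma}\label{perp}
Let $|\theta|<\frac14$. Then $\sup_j\lambda(\theta)^j\,\EE\TT_j^{-\theta}<\infty$, and
\[
\kappa_j:=\lambda(\theta)^j\,\EE\int_{1/\TT_{j+1}}^{1/\TT_j}y^{\theta-1}dy
\]
converges to a limit $\kappa(\theta)\in(0,\infty)$. Moreover $\kappa(0)=\pi$.
\end{lemma}

\begin{proof}
By \eqref{duhamel} with $k=1$, we have $\EE\eta^{-s}=1/\lambda(s)$ for real $|s|<\frac14$. The required uniform integrability follows from \eqref{moment} with a slightly larger $|s|$.

Choose $\beta\in(|\theta|,\frac14)$ and put $r:=\beta-\theta$. Then $\max(0,-\theta)<r<2\beta<1$. Lemma \ref{time} and Fatou's lemma give $\EE[\eta^{-\beta};\Delta>t]\le Ct^{-2\beta}$ for $t\ge1$, so $\EE[\eta^{-\beta}\Delta^r]<\infty$.

Let $\tilde\EE$ denote expectation when the law of each pair is tilted by the density $\lambda(\theta)\eta^{-\theta}$. Then $\tilde\EE(\Delta/\eta)^r<\infty$ and $\tilde\EE\eta^{-r}=\lambda(\theta)/\lambda(\beta)<1$. The sums
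\[
\Pi_j:=\sum_{i=1}^j\frac{\Delta_i}{\eta_1\cdots\eta_i}\ \ge1
\]
increase to a limit $\Pi$, and $\tilde\EE\Pi^r<\infty$ by subadditivity of $x\mapsto x^r$. Reversing the order of the pairs shows that $\TT_j/(\eta_1\cdots\eta_j)$ has the law of $\Pi_j$. Therefore
\[
\lambda(\theta)^j\,\EE\TT_j^{-\theta}=\tilde\EE\Pi_j^{-\theta}\to\tilde\EE\Pi^{-\theta}\in(0,\infty).
\]
For $\theta\ne0$ this gives $\kappa(\theta)=\theta^{-1}(1-1/\lambda(\theta))\,\tilde\EE\Pi^{-\theta}>0$. For $\theta=0$ we have $\kappa_j=\EE\log\eta+\EE\log\Pi_{j+1}-\EE\log\Pi_j$, which tends to $\lambda'(0)=\pi$.
\end{proof}

\subsection{Local asymptotics of the winding number}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $n\to\infty$ along any sequence, with $a_n:=k/\log n\to a\in(0,\infty)$. Put
\[
\theta_n:=\frac{\arctan(\pi a_n)}\pi-\frac14\ \to\ \theta\in\big(-\tfrac14,\tfrac14\big),
\]
and fix $\beta\in(|\theta|,\frac14)$. Then $\mu(\theta_n)=1/a_n$ and $\lambda(\theta_n)^2=2\pi^2a_n^2/(1+\pi^2a_n^2)$. So $\log n=k\mu(\theta_n)$, and
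\[
\omega_n:=\frac{\lambda(\theta_n)^{-k}n^{\theta_n}}{\sqrt{2\pi v(\theta)k}}=\frac{n^{-I(a_n)}}{\sqrt{2\pi v(\theta)k}}.
\]
We will show that $\PP(K(n)=k)/\omega_n\to h(\theta)\kappa(\theta)$. The idea is that only the last few half turns contribute to the elapsed time.

Fix $j\ge1$ and $\eps\in(0,\frac12)$. Define
\begin{align*}
E(\alpha,\alpha')&:=\{T_k-T_{k-j}\le\alpha n,\ T_{k+1}-T_{k-j}>\alpha'n\},\\
D&:=\{T_{k-j}>\eps n,\ |H_k|\le n\}.
\end{align*}
Since $\{K(n)=k\}=\{T_k\le n<T_{k+1}\}$, the bound \eqref{speed} gives
\begin{equation}\label{sandwich}
E(1-\eps,1)\setminus D\ \subset\ \{K(n)=k\}\ \subset\ E(1,1-\eps)\cup D .
\end{equation}

We first estimate $E(\alpha,\alpha')$ for $\alpha,\alpha'\in\{1-\eps,1\}$. Its probability is $\EE f_n(H_{k-j})$, where $f_n(x):=\PP_x(T_j\le\alpha n,\,T_{j+1}>\alpha'n)$. This function vanishes for $|x|>n$ by \eqref{speed}. It is at most $C_j(\br x/n)^\beta$ by Lemma \ref{time} and \eqref{moment}. By \eqref{scaling}, Lemma \ref{llt}(ii) applies with $f(y)=\PP(y\TT_j\le\alpha,\,y\TT_{j+1}>\alpha')$. Replacing $\alpha$ and $\alpha'$ by $1$ changes $\int f(y)y^{\theta-1}dy$ by at most $C\eps\,\EE[\TT_j^{-\theta}+\TT_{j+1}^{-\theta}]$. So Lemma \ref{perp} gives
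\begin{equation}\label{mainterm}
\lim_{n\to\infty}\frac{\PP(E(\alpha,\alpha'))}{\omega_n}=h(\theta)\kappa_j+\OO(\eps),
\end{equation}
where the error is uniform in $j$.

Now we bound $\PP(D)$. Put $u_i:=\eps n/(i+1)^2$. On $D$ there is an $i$ with $j\le i<k$ and $T_{k-i}-T_{k-i-1}>u_i$. By \eqref{moment} we have $\PP_x(|H_i|\le n)\le Cn^\beta\lambda(\beta)^{-i}\br x^{-\beta}$. Using this bound, then Lemma \ref{time}, then Lemma \ref{llt}(i), we obtain
\begin{align*}
\PP\big(T_{k-i}-T_{k-i-1}>u_i,\ |H_k|\le n\big)
&\le Cn^\beta\lambda(\beta)^{-i}u_i^{-\beta}\,\EE\,\Psi(\br{H_{k-i-1}}/u_i)\\
&\le C\omega_n\Big(\frac{\lambda(\theta_n)}{\lambda(\beta)}\Big)^i\Big(\frac n{u_i}\Big)^{\beta-\theta_n}\sqrt{\frac k{k-i}}\,.
\end{align*}
For large $n$ we have $\lambda(\theta_n)/\lambda(\beta)\le q$ for some fixed $q<1$. Also $\beta-\theta_n<\frac12$ and $k/(k-i)\le i+1$. Thus
\[
\PP(D)\le C\omega_n\,\eps^{-1/2}\sum_{i\ge j}(i+1)^{3/2}q^i .
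\]
Insert this and \eqref{mainterm} into \eqref{sandwich}. Let $n\to\infty$, then $j\to\infty$, then $\eps\to0$. We obtain the asserted asymptotics with
\[
\mathcal C(a)=\frac{h(\theta)\kappa(\theta)}{\sqrt{2\pi v(\theta)a}}.
\]
Since the convergence holds along every sequence with $a_n\to a$, a diagonal argument shows that $\mathcal C$ is continuous and that the convergence is locally uniform. At $a=1/\pi$ we have $\theta=0$, $h=1$, $\kappa=\pi$ and $v=2\pi^2$, so $\mathcal C(1/\pi)=1/2$.
\end{proof}

\subsection{Extreme tails and almost sure behavior}\label{sec:further}

\begin{proof}[Proof of Corollary \ref{LDP}]
By \eqref{speed}, \eqref{moment} and Lemma \ref{time}, for every $\beta\in(0,\frac14)$ and $k\ge1$,
\begin{align*}
\PP(K(n)\ge k)&\le\PP(|H_k|\le n)\le Cn^\beta\lambda(\beta)^{-k},\\
\PP(K(n)<k)&\le\sum_{i<k}\PP(T_{i+1}-T_i>n/k)\le Ck^2n^{-\beta}\lambda(-\beta)^{-k}.
\end{align*}
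The first bound gives exponential tightness. The second gives the large deviation upper bound at $a=0$, as $\beta$ may be close to $\frac14$. Theorem \ref{local} and the continuity of $I$ now yield (i). Letting $\beta\uparrow\frac14$ also gives the upper bounds in (ii) and (iii).

For the lower bound in (ii), fix $\gamma\in(\frac14,\frac12)$. Then $\lambda(-\gamma)<0$, so by Lemma \ref{power} there is an integer $R\ge1$ with $P_0e_{-\gamma}\ge e_{-\gamma}$ on $\{|x|>R\}$. Start $Z$ at $-2R$, kill it at its first crossing, and stop it when it leaves $[-n,-R)$. Let $E$ be the event that it leaves to the left. By \eqref{step}, for $y\in[-n,0)$,
\[
\sum_{z<-n}p(z-y)|z|^\gamma\le Cn^\gamma\sum_{z<-n}p(z-y).
\]
Optional stopping therefore gives $(2R)^\gamma\le R^\gamma+Cn^\gamma\,\PP_{-2R}(E)$. On $E$ we have $T_1>n$. The step from $0$ to $-2R$ is not a crossing, so $\PP(K(n)=0)\ge cn^{-\gamma}$. Let $\gamma\downarrow\frac14$.

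For the lower bound in (iii), fix $a>0$. Take a large integer $m$ and put $\ell:=\lceil a\log m\rceil$. By Theorem \ref{local}, $\PP(T_\ell\le m)\ge m^{-I(a)-1}$, and on this event $|H_\ell|\le m$. By \eqref{step} and Markov's inequality, the next step of $Z$ then goes to $0$ and lasts at most $Cm$ with probability at least $cm^{-3/2}$. So with probability at least $m^{-I(a)-3}$, the walk makes at least $\ell$ crossings and $Z$ returns to $0$ within time $Cm$. Repeating this $\lceil k/\ell\rceil$ times takes time $o(n)$. Hence
\[
\liminf_{n\to\infty}\frac1k\log\PP(K(n)\ge k)\ge-\frac{I(a)+3}a .
\]
The right side tends to $-\frac12\log2$ as $a\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Put $Y_k:=\log\br{H_k}$. By \eqref{duhamel} with $k=1$, there is $\delta\in(0,\beta]$ such that
\[
\EE_xe^{-s(Y_1-Y_0)}=1/\lambda(s)+\OO(\br x^{-\delta})
\]
uniformly for complex $|s|\le\beta$. By Cauchy's estimates, given $H_k=x$ the increment $Y_{k+1}-Y_k$ has mean $\pi+\OO(\br x^{-\delta})$, variance $2\pi^2+\OO(\br x^{-\delta})$ and bounded fourth moment. Also $\sum_k\EE\br{H_k}^{-\delta}<\infty$ by \eqref{moment}. Thus $Y_k=\pi k+\mathcal M_k+\OO(1)$ a.s., where $\mathcal M$ is the martingale part of $Y$.

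We use the Skorokhod embedding for martingales \cite[Theorem A.1]{HH}. It gives $\mathcal M_k=W(S_k)$ for a Brownian motion $W$ and increasing times $S_k$. The conditional mean of $S_k-S_{k-1}$ is the conditional variance of $\mathcal M_k-\mathcal M_{k-1}$, and its second moment is at most a constant times $\EE(\mathcal M_k-\mathcal M_{k-1})^4$. The martingale strong law gives $S_k=2\pi^2k+\OO(k^{1/2+\eps})$. By the standard bound on Brownian increments, for every $\eps>0$,
\[
Y_k=\pi k+W(2\pi^2k)+\OO(k^{1/4+\eps})\quad\text{a.s.}
\]
The same expansion holds for $\max_{j\le k}Y_j$. Indeed, the running maximum of a Brownian motion with positive drift exceeds its current value at time $k$ by $\OO(\log k)$ a.s.

By Lemma \ref{time} and Borel--Cantelli, $T_{k+1}-T_k\le k^{2/\beta}\br{H_k}$ for all large $k$. With \eqref{speed} this gives $\log T_k=\max_{j\le k}Y_j+\OO(\log k)$, so $\log T_k$ has the same expansion too. Take $k=K(n)$, so that $T_k\le n<T_{k+1}$. We first get $\pi K(n)=\log n+\OO(\log^{1/2+\eps}n)$, and then
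\[
\pi K(n)=\log n-W(2\pi\log n)+\OO(\log^{1/4+\eps}n)\quad\text{a.s.}
\]
This is the claim with $B(u):=-W(4\pi^2u)/(2\pi)$.
\end{proof}

\section{Random walk on $\GG_2$}\label{sec:G2}

\subsection{Returns as intersections of renewal processes}

An excursion from the $x$-axis consists of one vertical step and a passage back to the axis. In either half plane, its horizontal length and duration have generating function $f(s,z):=z\varphi(s+3-3/z)$. Put $f_0(z):=f(0,z)$ and
\[
U(s,z):=\frac1{1-f(s,z)}=\sum_{j\ge0}U_j(z)s^j .
\]
Let $\mathcal G(z):=\sum_nz^n\,\PP(\text{the walk is at the origin at time }n)$.

\begin{proposition}\label{hadamard}
For $0<|z|<1$,
\[
\mathcal G(z)=(1-f_0(z))\sum_{j\ge0}U_j(z)^2=\frac{1-f_0(z)}{2\pi i}\oint_{|s|=1}U(s,z)\,U(1/s,z)\,\frac{ds}s .
\]
\end{proposition}

\begin{proof}
Cut the path into blocks, each made of some excursions of horizontal length zero followed by one of positive length. The pairs (length, duration) of the blocks are i.i.d., with generating function $\tilde f=(f-f_0)/(1-f_0)$. A block moves right if it starts on the negative axis and left if it starts on the positive axis. If it starts at the origin, its direction is a fair coin, independent of its length and duration.

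We may therefore build the walk from two independent sequences of blocks, one for each direction. The partial sums of their lengths are two renewal processes. The position after a block is the difference of these sums, and the process that is behind always moves next. So neither process can move past a common renewal point before the other has reached it. Thus the blocks that end at the origin correspond bijectively to the positive common renewal points. The time at which such a block ends is the sum of the times used by the two sequences.

For one sequence, the generating function of the time used, on the event of a renewal at $j$, is $[s^j](1-\tilde f)^{-1}=(1-f_0)U_j$. Square this and sum over $j\ge0$. Then multiply by $(1-f_0)^{-1}$ to account for subsequent excursions of length zero at the origin. This gives the first formula, and the second follows by taking the constant Fourier coefficient.
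\end{proof}

\subsection{Asymptotics of the return time}

The following lemma is derived from Proposition \ref{hadamard} in Appendix \ref{app:singular}.

\begin{lemma}\label{singular}
The function $\mathcal G$ continues analytically across every point of the unit circle other than $\pm1$. For some $\delta>0$ it also continues to the sector $\{0<|1-z|<\delta,\ |\arg(1-z)|<3\pi/5\}$. There is a constant $c_0$ such that, as $z\to1$ in this sector,
\[
\mathcal G(z)=\frac1A\Big(\log\frac1{1-z^2}+c_0+o(1)\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{return}]
The function $\mathcal G$ is even, and we regard it as a function of $t=z^2$. It has no zero in the closed unit disc, because $1/\mathcal G=1-\EE\,t^{\tau_0^+/2}$ is bounded there. So $\mathcal G$ and $1/\mathcal G$ are both analytic in a $\Delta$-domain, that is, a disc of radius larger than $1$ with an acute sector at $1$ removed. Put $L(t):=t^{-1}\log\frac1{1-t}$. As $t\to1$ in this domain,
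\[
\mathcal G=\frac{L+c_0}A+o(1),\qquad \frac1{\mathcal G}=\frac AL-\frac{Ac_0}{L^2}+o\big(|L|^{-2}\big).
\]

We use two facts of singularity analysis \cite[Sections VI.2--VI.3]{FS}. First, $[t^n]L^{-m}\sim-m/(n\log^{m+1}n)$ for $m=1,2$. Second, if a function is analytic in a $\Delta$-domain and is $o(|L|^{-m})$ at $1$, with $m\ge0$, then its coefficients are $o(1/(n\log^mn))$. These give
\[
[t^n]\,\mathcal G\sim\frac1{An},\qquad \PP(\tau_0^+=2n)=-[t^n]\frac1{\mathcal G}\sim\frac A{n\log^2n}.
\]
The first relation shows that the walk is recurrent. Summing the second then gives the tail.
\end{proof}

\subsection{Scaling limit of the winding number}

In this section $T_1<T_2<\cdots$ are the times $t_i$ with $Z_{i-1}Z_i\le0$, and $T_0=0$. Let $H_k$ be the distance to the origin at time $T_k$. This is the discrete ladder height process of \cite{BHP}, an irreducible Markov chain on $\{0,1,2,\dots\}$. Put $Y_k:=\log\br{H_k}$.

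By Theorem \ref{return}, the expected number of visits to the origin up to time $n$ is $\OO(\log n)$. The count $\#\{k\ge1;T_k\le n\}$ differs from $K(n)$ by at most twice the number of visits. So it suffices to prove the limit law for this count.

\begin{lemma}\label{ladder}
Given $H_0=x$, the variable $Y_1-Y_0$ has mean $\OO(\br x^{-1/4})$, variance $\pi^2+\OO(\br x^{-1/4})$ and bounded fourth moment. Moreover $\PP_x(T_1>t)\le C\sqrt{\br x/t}$.
\end{lemma}

\begin{proof}
For $x=0$ the walk makes a single excursion and the claims are clear. For $x\ge1$, $H_1$ is the overshoot over $x$ of a sum of copies of $\xi$. Let $u_j$ be the coefficient of $s^j$ in
\[
\frac1{1-\varphi(s)}=\frac12+\frac12\sqrt{\frac{5-s}{1-s}}.
\]
Both $u_j$ and $\PP(\xi\ge j)$ equal $(\pi j)^{-1/2}(1+\OO(1/j))$. Comparing the sum with an integral, we get for integers $y\ge1$
\[
\PP_x(H_1\ge y)=\sum_{j<x}u_j\,\PP(\xi\ge x+y-j)=\frac2\pi\arctan\sqrt{x/y}+\OO\big((x+y)^{-1/2}\big).
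\]
Since $Y_1-Y_0\ge-\log x$, it follows that for all real $t$,
\[
\PP_x(Y_1-Y_0>t)=\frac2\pi\arctan e^{-t/2}+\OO\big(x^{-1/4}e^{-|t|/4}\big).
\]
The main term is the tail of the density $\frac1{2\pi}\operatorname{sech}(t/2)$, which has mean $0$ and variance $\pi^2$. Integration gives the moment estimates.

The expected number of excursions up to $T_1$ is $\sum_{j<x}u_j\le C\sqrt x$. By \eqref{phi}, $\EE\min(1+\vartheta,t)\le C\sqrt t$. If $T_1>t$, the durations truncated at $t$ add up to at least $t$. Wald's identity and Markov's inequality give the last bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{windG2}]
We follow Lamperti's method \cite{Lamperti} of studying the square of a process with vanishing drift. By Lemma \ref{ladder} and Borel--Cantelli, $T_{k+1}-T_k\le k^4\br{H_k}$ for all large $k$. Also $T_k\ge H_j$ for $j\le k$. So
\begin{equation}\label{maxY}
\log T_k=\max_{j\le k}Y_j+\OO(\log k)\quad\text{a.s.}
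\end{equation}
Lemma \ref{ladder} also gives
\begin{equation}\label{square}
\begin{aligned}
\EE[Y_{k+1}^2-Y_k^2\mid H_k]&=\pi^2+\psi(H_k),\\
\operatorname{Var}(Y_{k+1}^2\mid H_k)&=4\pi^2Y_k^2+\OO(1+Y_k),
\end{aligned}
\end{equation}
where $\psi$ is bounded and $\psi(x)\to0$ as $x\to\infty$.

We claim that $\EE|\psi(H_k)|\to0$. For large $C$, the process $Y_j^2+C(k-j)$, $j\le k$, is a nonnegative supermartingale. Hence $\max_{j\le k}Y_j\le k^{3/5}$ with probability tending to one, and by \eqref{maxY} also $T_k\le\exp(k^{2/3})$. The expected number of visits to the origin by time $\exp(k^{2/3})$ is $\OO(k^{2/3})$. So the proportion of $j\le k$ with $H_j=0$ tends to $0$ in probability, and the irreducible chain $H$ is not positive recurrent. Therefore $\PP(H_k=x)\to0$ for each $x$, which proves the claim.

Let $V^r_t:=Y_{\lfloor rt\rfloor}^2/(\pi^2r)$. We apply the diffusion approximation theorem \cite[Theorem 7.4.1]{EK}. It yields weak convergence to the solution of a well-posed martingale problem, provided the compensator and the predictable variation approach their limiting forms and the jumps vanish. By \eqref{square}, the claim and $\EE Y_k^2\le Ck$, the compensator of $V^r$ is $t+o(1)$, and the predictable variation of its martingale part is $4\int_0^tV_u^r\,du+o(1)$. Both hold in probability, locally uniformly in $t$. Until $V^r$ leaves a bounded set, the jumps of these two processes are $\OO(1/r)$. The largest jump of $V^r$ in that period, up to any fixed time, tends to $0$ in $L^2$ by the fourth moment bound.

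Thus $V^r$ converges to the unique solution of $dV=dt+2\sqrt V\,dB$ with $V_0=0$, which is the square of a Brownian motion. Take $r=\pi^{-2}\log^2n$. By \eqref{maxY}, for each $t>0$,
\[
\PP\big(T_{\lceil rt\rceil}>n\big)\to\PP\Big(\max_{u\le t}|B_u|>1\Big).
\]
The left side is the probability that $\#\{k\ge1;T_k\le n\}<rt$. Since $K(n)=2\NN_{\GG_2}(n)$, the theorem follows.
\end{proof}

\appendix

\section{The action on power functions}\label{app:power}

We prove Lemma \ref{power}. It suffices to show, for $w\in\{0,1\}$ and large $|x|$, that
\[
(P_w-1)e_s(x)=b(s)(w-\lambda(s))|x|^{-s-1/2}+\OO(|x|^{-\sigma-1}).
\]
We take $x>0$. The other case is identical, since the leading term in \eqref{step} is even.

Let $F(y):=(\one_{\{y>0\}}+w\one_{\{y<0\}})|y|^{-s}-x^{-s}$. The left side is $\sum_{y\ne0}p(y-x)F(y)$, up to an error $\OO(x^{-3/2}(1+x^{-\sigma}))$ from $y=0$. For $|y-x|\le x/2$ we have $|F(y)|\le Cx^{-\sigma-1}|y-x|$. Hence replacing $p$ by its leading term costs
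\[
C\sum_{y\ne0,x}|y-x|^{-5/2}|F(y)|=\OO(x^{-\sigma-1}).
\]

Next we replace the sum of $g(y):=F(y)|y-x|^{-3/2}$ by its integral. The regions $|y|\le2$ and $|y-x|\le2$ contribute $\OO(x^{-\sigma-1})$ to both. Elsewhere the error is at most $\int|g'|$. For $1\le|y-x|\le x/2$ we have $|g'(y)|\le Cx^{-\sigma-1}|y-x|^{-3/2}$. For the other $y$ with $|y|\ge1$,
\[
|g'(y)|\le C|y|^{-\sigma-1}(x+|y|)^{-3/2}+Cx^{-\sigma}(x+|y|)^{-5/2}.
\]
The total error is $\OO(x^{-\sigma-1}+x^{-3/2}(1+x^{-\sigma})\log x)$. This is $\OO(x^{-\sigma-1})$ because $\sigma\le\frac14$.

Finally, let $\mathrm B$ be the analytically continued beta function. Splitting the integral at $0$ and $x$ and rescaling, we get
\begin{align*}
x^{s+1/2}\int_{\mathbb R}g&=\big[\mathrm B(1-s,-\tfrac12)+2\big]+\mathrm B(s+\tfrac12,-\tfrac12)+\big[w\,\mathrm B(1-s,s+\tfrac12)-2\big]\\
&=\frac2{\sqrt\pi}\,\Gamma(1-s)\Gamma(s+\tfrac12)\,(w-\cos\pi s-\sin\pi s),
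\end{align*}
by the reflection formula. Dividing by $4\sqrt\pi$ completes the proof.\qed

\section{The contraction inequality}\label{app:contraction}

We prove Lemma \ref{contraction} by moving it to the real line with a Cayley transform. There it becomes an inequality of Hardy type, which we diagonalize in the classical way by the Mellin transform.

For a power series $F$ with summable real coefficients $F_j$, put $F_w(x,y):=F_{y-x}w^{\one\{x\le0<y\}}$, with $F_j=0$ for $j<0$. This is a convolution matrix conjugated by $\operatorname{diag}(w^{\one\{x>0\}})$. So $F\mapsto F_w$ is an algebra homomorphism into the bounded operators on $\ell^2(\mathbb Z)$.

The series $\chi(s):=\sqrt{(1-s)/(5-s)}$ has summable coefficients and satisfies $(1+\varphi)(1+\chi)=2$. Given a real $f'\in\ell^2$, put $f:=(1+\Phi_w)f'/2$. Then $f'=(1+\chi_w)f$ and $\Phi_wf'=(1-\chi_w)f$, so
\[
\|f'\|^2-\|\Phi_wf'\|^2=4(\chi_wf,f).
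\]
It is thus enough to show that $(\chi_wf,f)\ge0$ for real, finitely supported $f$.

Write $\hat f(s):=\sum_xf(x)s^{x-1}=\hat f_+(s)+\hat f_-(s)$, where $\hat f_+$ collects the terms with $x\ge1$. In $L^2$ of the unit circle,
\[
(\chi_wf,f)=(\chi\hat f,\hat f)+(w-1)(\chi\hat f_-,\hat f_+).
\]
The map $\hat f\mapsto\frac{\sqrt2}{q+1}\hat f\big(\frac{q-1}{q+1}\big)$ is unitary onto $L^2(i\mathbb R,|dq|/2\pi)$. The image of $\hat f_+$ is a rational function whose only pole is at $-1$, and the image of $\hat f_-$ has its only pole at $1$. They are therefore the two-sided Laplace transforms of the restrictions of a real function $g$ to $(0,\infty)$ and $(-\infty,0)$, respectively. This $g$ is bounded and decays exponentially.

Under the substitution $s=\frac{q-1}{q+1}$, the multiplier $\chi$ becomes $(3+2q)^{-1/2}$. This is the Laplace transform of $(2\pi u)^{-1/2}e^{-3u/2}\one_{\{u>0\}}$. By Plancherel's theorem,
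\[
(\chi_wf,f)=\frac1{2\sqrt{2\pi}}\iint\frac{e^{-3|u-u'|/2}}{|u-u'|^{1/2}}\,w^{\one\{uu'<0\}}g(u)g(u')\,du\,du' .
\]
Now $e^{-3|u-u'|/2}=\EE e^{iX(u-u')}$ for a Cauchy variable $X$. So it suffices to show that
\[
\mathcal Q(g):=\iint|u-u'|^{-1/2}\,w^{\one\{uu'<0\}}g(u)\overline{g(u')}\,du\,du'\ge0
\]
for all bounded, exponentially decaying complex $g$.

Put $g_\pm(r):=e^{3r/4}g(\pm e^r)$, $k_1(r):=|2\sinh(r/2)|^{-1/2}$ and $k_2(r):=(2\cosh(r/2))^{-1/2}$. Then
\[
\mathcal Q(g)=(k_1*g_+,g_+)+(k_1*g_-,g_-)+2w\,\Re(k_2*g_+,g_-).
\]
The Fourier transforms of the two kernels are beta integrals. By the reflection formula,
\begin{align*}
\hat k_2(t)&=\mathrm B(\tfrac14+it,\tfrac14-it)=|\Gamma(\tfrac14+it)|^2/\sqrt\pi,\\
\hat k_1(t)&=2\,\Re\,\mathrm B(\tfrac14+it,\tfrac12)=\sqrt2\,\cosh(\pi t)\,\hat k_2(t).
\end{align*}
For $w\le\sqrt2$ we have $\hat k_1\ge w\hat k_2\ge0$, and hence $\mathcal Q(g)\ge0$.\qed

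\section{The singularity of the Green function}\label{app:singular}

We prove Lemma \ref{singular}. Put $\eps:=3/z-3$, so that $U(s,z)=1/(1-z\varphi(s-\eps))$. Let $\mathcal I(z)$ be the contour integral in Proposition \ref{hadamard}, including the factor $1/(2\pi i)$.

Suppose $|z|=|s|=1$ and $z\ne\pm1$. Then $3/z-s\notin[-2,2]$, that is, $s-\eps\notin[1,5]$. So $|z\varphi(s-\eps)|<1$, and $\mathcal I$ is analytic near $z$. The function $f_0$ is analytic for $|z|<3/2$. This proves the first assertion.

Near $z=1$ we deform the contour. For $z\in(0,1)$ the integrand is analytic in $s$ off the set $[0,(1+\eps)^{-1}]\cup[1+\eps,\infty)$. We may therefore replace the circle by
\[
s(y):=\exp(iy-\sin y),\qquad-\pi\le y\le\pi .
\]
This curve meets $[0,\infty)$ only at $s(0)=1$, and $1/s(y)=s(-y)$. With $\omega:=i-1$ we have $s(y)=1+\omega y+\OO(y^2)$ and $ds/s=(\omega+\OO(y^2))\,dy$.

Now let $\eps$ be small and complex, with $|\arg\eps-\pi/4|\le5\pi/12$. The line $\omega\mathbb R$ bounds the half plane $\{|\arg(\cdot)-\pi/4|<\pi/2\}$. So for real $y$ the number $\eps-\omega y$ lies in this half plane and has modulus comparable to $|\eps|+|y|$. For small $y$, it follows that the argument of $1+\eps-s(y)$ stays away from $\pm\pi$. The expansion of $\varphi$ at $1$ then gives
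\[
U(s(y),z)=(\eps-\omega y)^{-1/2}+\OO(1).
\]
For $y$ bounded away from $0$, the function $U(s(y),z)$ is bounded and analytic near $z=1$. Hence the deformed integral continues $\mathcal I$ analytically to this sector. Its integrand with respect to $dy$ equals
\[
\frac{1}{2\pi i}\,\frac{\omega}{\sqrt{\eps-\omega y}\,\sqrt{\eps+\omega y}}+\OO\big(|y|^{-1/2}\big).
\]
For each $y\ne0$ the remainder converges as $\eps\to0$. By dominated convergence its integral tends to a constant. Since $\omega=i(1+i)$, the main term integrates to
\[
\frac1\pi\operatorname{arsinh}\frac{(1+i)\pi}\eps=\frac1\pi\log\frac1\eps+\text{const}+o(1).
\]

Thus $\mathcal I=\frac1\pi\log\frac1\eps+c_1+o(1)$ for $-\pi/6\le\arg\eps\le2\pi/3$. The constant $c_1$ is real, because $\mathcal I$ is real for $\eps>0$. By reflection, the continuation and the expansion hold for $|\arg\eps|\le2\pi/3$. Finally, $\eps\sim\frac32(1-z^2)$ and
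\[
1-f_0(z)=\frac{\sqrt5-1}2+\OO(|\eps|)=\frac\pi A+\OO(|\eps|).
\]
Multiplying the two expansions proves the lemma.\qed

\begin{thebibliography}{99}

\bibitem{AB} K. S. Alexander and Q. Berger, \emph{Local asymptotics for the first intersection of two independent renewals}, Electron. J. Probab. 21 (2016); arXiv:1603.05531.

\bibitem{Belisle} C. B\'elisle, \emph{Windings of random walks}, Ann. Probab. 17 (1989), 1377--1402.

\bibitem{BHP} G. Bosi, Y. Hu and Y. Peres, \emph{Recurrence and windings of two revolving random walks}, Electron. J. Probab. 27 (2022), 1--22; arXiv:1807.03498.

\bibitem{BM} A. J. Bray and S. N. Majumdar, \emph{Partial survival and crossing statistics for a diffusing particle in a transverse shear flow}, J. Phys. A 39 (2006); arXiv:cond-mat/0609710.

\bibitem{Breiman} L. Breiman, \emph{Probability}, Addison-Wesley, 1968.

\bibitem{CP} M. Campanino and D. Petritis, \emph{Random walks on randomly oriented lattices}, Markov Process. Related Fields 9 (2003), 391--412.

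\bibitem{CPR} L. Chaumont, H. Pant\'i and V. Rivero, \emph{The Lamperti representation of real-valued self-similar Markov processes}, Bernoulli 19 (2013), 2494--2523.

\bibitem{DGL} G. De Smedt, C. Godr\`eche and J. M. Luck, \emph{Partial survival and inelastic collapse for a randomly accelerated particle}, Europhys. Lett. 53 (2001); arXiv:cond-mat/0009001.

\bibitem{DE} A. Dvoretzky and P. Erd\H os, \emph{Some problems on random walk in space}, Proc. Second Berkeley Symp. (1951), 353--367.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem{JP} N. C. Jain and W. E. Pruitt, \emph{The range of random walk}, Proc. Sixth Berkeley Symp., vol. 3 (1972), 31--50.

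\bibitem{Kemperman} J. H. B. Kemperman, \emph{The oscillating random walk}, Stochastic Process. Appl. 2 (1974), 1--29.

\bibitem{KV} A. E. Kyprianou and S. M. Vakeroudis, \emph{Stable windings at the origin}, Stochastic Process. Appl. 128 (2018); arXiv:1605.06872.

\bibitem{Lamperti} J. Lamperti, \emph{A new class of probability limit theorems}, J. Math. Mech. 11 (1962), 749--772.

\bibitem{McKean} H. P. McKean, \emph{A winding problem for a resonator driven by a white noise}, J. Math. Kyoto Univ. 2 (1963), 227--235.

\bibitem{MPetW} M. V. Menshikov, D. Petritis and A. R. Wade, \emph{Heavy-tailed random walks on complexes of half-lines}, J. Theoret. Probab. 31 (2018), 1819--1859.

\bibitem{MPW} M. Menshikov, S. Popov and A. Wade, \emph{Non-homogeneous Random Walks}, Cambridge University Press, 2017.

\bibitem{PS} C. Profeta and T. Simon, \emph{Windings of the stable Kolmogorov process}, ALEA 12 (2015); arXiv:1407.1597.

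\bibitem{Spitzer} F. Spitzer, \emph{Some theorems concerning 2-dimensional Brownian motion}, Trans. Amer. Math. Soc. 87 (1958), 187--197.

\end{thebibliography}

\end{document}
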